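\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Smooth Parseval frames on Lie groups]{Smooth Parseval frames for irreducible representations of Lie groups}
\author{Claude}
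\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible unitary representation of a connected solvable Lie group of type I has a Parseval frame in the orbit of one smooth vector. We assume neither square-integrability, nor a normal polarization, nor a lattice. For completely solvable groups the window lies in $C_c^\infty(\R^d)$ in the usual model of the representation, and the sampling set is a product of $2d$ cyclic groups. For nilpotent groups the frame coefficients also characterize the Schwartz space. For connected amenable Lie groups of type I we obtain smooth frames with bounds arbitrarily close to one. Without the type I hypothesis, the existence statements hold up to weak equivalence. Finally, smooth frames exist for all irreducible tempered representations of semisimple groups with finite center and for all irreducible unitary representations of $GL(n,\C)$.
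\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview of the work}

A countable family $(f_i)$ in a Hilbert space $\HH$ is a \emph{frame} with bounds $0<A\le B<\infty$ if
\[
A\|v\|^2\le\sum_i|\ip{v}{f_i}|^2\le B\|v\|^2\qquad(v\in\HH).
\]
It is a \emph{Parseval frame} if $A=B=1$, and then $v=\sum_i\ip{v}{f_i}f_i$ for all $v$. We study frames of the form $\pi(\Gamma)f=(\pi(\gamma)f)_{\gamma\in\Gamma}$, where $\pi$ is a unitary representation of a Lie group $G$. We call such a frame \emph{smooth} if its window $f$ is a smooth vector, that is, if $g\mapsto\pi(g)f$ is $C^\infty$.

The basic examples are the Gabor and wavelet frames of Daubechies, Grossmann and Meyer \cite{DGM}. They are smooth Parseval frames for the Heisenberg group and the $ax+b$ group. Oussa \cite{O1,O2} asked how far such constructions extend. In \cite{O2} he treats representations of $G=NH$ induced from a character of the normal subgroup $N$, when the orbit map of $H$ through this character is an immersion. He obtains frames with regular, compactly supported windows, and Parseval frames when $H$ is exponential. However, an irreducible representation of a solvable group need not be induced from a character of a normal subgroup. The purpose of this work is to remove that restriction.

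The other known methods do not give a smooth window and exact tightness in this generality. Coorbit theory \cite{FG} needs an integrable representation, and its frames are in general not tight. Smooth frames over lattices are constructed in \cite{BEV} for nilpotent groups and representations that are square-integrable modulo the projective kernel. For an arbitrary irreducible representation of a nilpotent group, Pedersen's orthogonality relations \cite{Ped} can be combined with the sampling theorem of Freeman and Speegle \cite{FS}. This gives smooth frames, but neither tightness nor a structured sampling set. Orthonormal bases in orbits of nilpotent groups are constructed by Gr\"ochenig and Rottensteiner \cite{GR} and by Oussa \cite{O3}, but the Balian--Low theorems \cite{GRRV,EV} show that bases cannot in general have smooth windows. The recent preprint \cite{O4} concerns orbit frames which are nearly Parseval.

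\subsection{Assumptions}\label{assump}

Lie groups are second countable, and representations are unitary and strongly continuous. Sampling sets $\Gamma$ are countable indexed families of group elements. A connected Lie group is amenable exactly when its quotient by its radical is compact.

Two representations are \emph{weakly equivalent} if they have the same kernel in $C^*(G)$. If $G$ is of type I, weakly equivalent irreducible representations are equivalent \cite{Dix}. All exponential groups, and the identity components of all real algebraic groups, are of type I.

We call $G$ \emph{completely solvable} if it is connected and simply connected and its Lie algebra has a flag of ideals
\[
0=\g_0\subset\g_1\subset\dots\subset\g_n=\g,\qquad \g_j=\g_{j-1}\oplus\R X_j .
\]
We fix such a flag. For $\ell\in\g^*$ put
\[
\g_j(\ell)=\{X\in\g_j:\ell([X,\g_j])=0\},\qquad \g(\ell)=\g_n(\ell),\qquad \p(\ell)=\sum_j\g_j(\ell).
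\]
Then $\p(\ell)$ is Vergne's polarization, and $\chi_\ell(\exp Y)=e^{2\pi i\ell(Y)}$ is a character of $P(\ell)=\exp\p(\ell)$. The representations $\rho_\ell=\ind_{P(\ell)}^G\chi_\ell$ are irreducible, and every irreducible representation is equivalent to one of them \cite{Ber}. Here $\rho_\ell$ acts by left translations on functions with
\[
F(gp)=\chi_\ell(p)^{-1}\,|\det\Ad_{\g/\p(\ell)}(p)|^{1/2}F(g)\qquad(p\in P(\ell)).
\]
Let $J=\{j:\g_j(\ell)\subset\g_{j-1}\}=\{j_1<\dots<j_d\}$. The coadjoint orbit of $\ell$ has dimension $2d$, and the points
\begin{equation}\label{coord}
\exp(x_dX_{j_d})\cdots\exp(x_1X_{j_1}),\qquad x\in\R^d,
\end{equation}
form a cross-section for $G/P(\ell)$. Restriction to it identifies the space of $\rho_\ell$ with $L^2(\R^d)$. For nilpotent $G$, the smooth vectors form the Schwartz space $\Sc(\R^d)$ \cite[Section 4.1]{CG}.

\subsection{Main theorems}

\begin{theorem}\label{main}
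Let $\pi$ be an irreducible representation of a connected Lie group $G$ of type I.
\begin{enumerate}
\item If $G$ is solvable, then $\pi$ has a smooth Parseval frame.
\item If $G$ is amenable and $0<\varepsilon<1$, then $\pi$ has a smooth frame with bounds $1-\varepsilon$ and $1+\varepsilon$.
\end{enumerate}
Without the type I hypothesis, both statements hold for some irreducible representation weakly equivalent to $\pi$.
\end{theorem}

For completely solvable groups we can describe the window and the sampling set.

\begin{theorem}\label{compact}
Let $G$ be completely solvable and let $\ell\in\g^*$. There are $f\in C_c^\infty(\R^d)$ and numbers $c_j\ge0$, exactly $2d$ of them nonzero, such that $\rho_\ell(\Gamma)f$ is a Parseval frame for $L^2(\R^d)$, where
\begin{equation}\label{Gamma}
\Gamma=\exp(c_n\Z X_n)\cdots\exp(c_1\Z X_1).
\end{equation}
Suppose moreover that $G$ is nilpotent, and index $\Gamma$ by $\Z^{2d}$. Then $v\in L^2(\R^d)$ is a Schwartz function if and only if its frame coefficients decrease rapidly. The frame expansion converges in $\Sc(\R^d)$ for Schwartz functions, and in $\Sc'(\R^d)$ for tempered distributions.
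\end{theorem}

A simpler argument, which relies on \cite{GM,FS}, covers two non-amenable classes.

\beg	in{theorem}\label{red}
Every irreducible tempered representation of a connected semisimple Lie group with finite center has a smooth frame. So does every irreducible representation of $GL(n,\C)$.
\end{theorem}

Let us describe the strategy. As in Kirillov's theory, we descend through normal subgroups of codimension one. Under restriction, one representation becomes a family of representations, so we prove a local statement about families (Proposition \ref{key}). If a step creates a parameter, we use a partition of unity, as in \cite{DGM,O2}. If a step loses a parameter, we show that this parameter only twists the representation by a character. It can then be resolved by a Fourier series, although the group elements involved need not act by multiplication. This second step replaces the normality assumption of \cite{O2}.

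Section \ref{proofs} contains the proofs. Section \ref{ex} gives examples.

\section{Intermediate results and proofs of Theorems \ref{main}, \ref{compact} and \ref{red}}\label{proofs}

\subsection{Preliminaries}

The \emph{frame operator} $S$ of a family $(f_i)$ with an upper frame bound is defined by $\ip{Sv}{v}=\sum_i|\ip v{f_i}|^2$. Frame operators add when families are joined. Applying a bounded operator $A$ to every $f_i$ replaces $S$ by $ASA^*$. We write $ww^*$ for the operator $\ip{\cdot}{w}w$. Haar measures of compact groups have mass one.

\begin{lemma}\label{pu}
Let $O$ be a nonempty open subset of an abelian Lie group $D$. There are a real function $\beta\in C_c^\infty(O)$ and a countable set $\Delta\subset D$ such that $\sum_{\delta\in\Delta}\beta(\delta^{-1}x)^2=1$ for all $x\in D$. For $D=\R$ one can take $\Delta=c\Z$ with $c>0$.
\end{lemma}

\begin{proof}
We may assume that $O$ is a neighborhood of $e$ in the identity component $D^0\cong\R^m\times\T^p$. Choose a real $b\in C_c^\infty(O)$ with $b(e)\ne0$. Choose a lattice $\Delta_0\subset D^0$ so fine that its translates of $\{b\ne0\}$ cover $D^0$. Put $\beta=b/(\sum_{\delta\in\Delta_0}b(\delta^{-1}\cdot)^2)^{1/2}$, and let $\Delta$ consist of one coset of $\Delta_0$ in each component of $D$.
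\end{proof}

Now let $G$ be completely solvable. Write $\g'=\g_{n-1}$, $G'=\exp\g'$ and $\ell'=\ell|_{\g'}$. We collect three standard facts \cite{Ber}. The alternative between (A) and (B) is linear algebra for the form $\ell([\cdot,\cdot])$.

\begin{itemize}
\item[(A)] If $n\notin J$, then $\g_{n-1}(\ell)=\g(\ell)\cap\g'$ is a hyperplane in $\g(\ell)$. In this case $G/P(\ell)=G'/P(\ell')$, and $\rho_\ell|_{G'}=\rho_{\ell'}$ on $L^2(\R^d)$.

\item[(B)] If $n\in J$, then $\g(\ell)$ is a hyperplane in $\g_{n-1}(\ell)$, and $P(\ell)=P(\ell')$. The group $\exp\R X_n$ acts by translations in the coordinate $x_d$.

\item[(C)] Let $\alpha$ be an automorphism of $G$ which preserves the flag. Then $F\mapsto F\circ\alpha$ is a positive multiple of a unitary map from the space of $\rho_\ell$ onto that of $\rho_{\ell\circ d\alpha}$. In particular, a positive multiple of $F\mapsto F(\cdot\,g)$ is a unitary equivalence from $\rho_\ell$ to $\rho_{\Ad^*(g)\ell}$.
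\end{itemize}

\subsection{Frames for families of representations}

Let $T\subset\R^a$ be open and nonempty; for $a=0$ it is a point of mass one. A smooth map $\ell:T\to\g^*$ is a \emph{transversal family} if
\begin{itemize}
\item[(i)] each of the numbers $\dim\g_j(\ell(t))$ is independent of $t$;
\item[(ii)] for each $t$, the map $\R^a\ni\xi\mapsto(\partial_\xi\ell)(t)|_{\g(\ell(t))}$ is injective.
\end{itemize}
The annihilator of $\g(\ell)$ is $\ad^*(\g)\ell$. So (ii) says that no direction of the family is tangent to a coadjoint orbit.

By (i), the set $J$ is constant and $\p(\ell(t))$ varies smoothly. Hence the factorization of $g\in G$ into a point (\ref{coord}) and an element of $P(\ell(t))$ is smooth in $(t,g)$. We let
\[
\rho=\int_T^\oplus\rho_{\ell(t)}\,dt,\qquad \HH(U)=L^2(U\times\R^d)\quad(U\subset T).
\]
Each $\HH(U)$ is invariant under $\rho$.

If $G$ is nilpotent, the factorization is polynomial in exponential coordinates. Therefore
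\begin{equation}\label{poly}
[\rho_{\ell(t)}(g)F](x)=e^{2\pi iq(t,g,x)}F(p(t,g,x)),
\end{equation}
where $p$ and $q$ are real polynomial maps of $(g,x)$ with coefficients smooth in $t$. We write $\mathcal D(U)$ for the space of smooth compactly supported maps $U\to\Sc(\R^d)$, with its usual inductive limit topology.

When the data in (C) depend smoothly on $t$, the resulting unitary map is a change of variables followed by multiplication by a smooth function. It preserves $C_c^\infty(T\times\R^d)$. In the nilpotent case it and its inverse have the form (\ref{poly}), up to a smooth factor in $t$. It then also preserves $\mathcal D(U)$.

\begin{proposition}\label{key}
Let $\ell:T\to\g^*$ be a transversal family. There are a nonempty open set $U\subset T$, a function $F\in C_c^\infty(T\times\R^d)$, and a set $\Gamma$ of the form (\ref{Gamma}) with exactly $2d+a$ nonzero $c_j$, such that:
\begin{enumerate}
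\item $\rho(\Gamma)(1_UF)$ is a Parseval frame for $\HH(U)$;
\item if $G$ is nilpotent, then $v\mapsto(\ip{v}{\rho(\gamma)F})_{\gamma\in\Gamma}$ maps $\mathcal D(U)$ continuously into the space of rapidly decreasing sequences on $\Z^{2d+a}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both conclusions persist when $U$ is made smaller. We may also shrink $T$ and change its coordinates, absorbing the square root of the Jacobian into $F$.

We use induction on $n$. If $n=0$, then (ii) forces $a=0$, the Hilbert space is $\C$, and we take $F=1$. Let $n\ge1$.

Suppose first that $n\notin J$. By (A) and (ii), the kernel of
\begin{equation}\label{ker}
\xi\longmapsto(\partial_\xi\ell)(t)|_{\g_{n-1}(\ell(t))}
\end{equation}
has dimension at most one.

\smallskip
\emph{Case 1: $n\notin J$, and (\ref{ker}) is injective for some $t$.} Near this point $\ell'$ is a transversal family for $G'$. By (A), the induction hypothesis gives the result, with $c_n=0$.

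\smallskip
\emph{Case 2: $n\notin J$, and the kernel of (\ref{ker}) is a line for every $t$.} Let $X^*\in\g^*$ vanish on $\g'$, with $X^*(X_n)=1$. It is fixed by $\Ad^*(G)$. For each $t$ there is a unique $\xi(t)\in\R^a$ such that $\partial_{\xi(t)}\ell=X^*$ on $\g(\ell(t))$. This vector spans the kernel of (\ref{ker}) and is smooth in $t$.

Straighten the vector field $\xi$. We may then assume that $T=T'\times I$, where $I$ is an open interval containing $0$, and that $t=(t',s)$ and $\xi=\partial_s$. The map $Y\mapsto\ad^*(Y)\ell(t)$ has constant rank. So there is a smooth $Y:T\to\g$ with
\[
\partial_s\ell=X^*+\ad^*(Y)\ell .
\]
Let $g:T\to G$ solve $(\partial_sg)g^{-1}=Y$ with $g(t',0)=e$. Then
\[
\partial_s\big(\Ad^*(g^{-1})\ell\big)=\Ad^*(g^{-1})\big(\partial_s\ell-\ad^*(Y)\ell\big)=X^* .
\]
By (C), we may therefore assume that
\[
\ell(t',s)=\ell_0(t')+sX^*,\qquad \ell_0(t')=\ell(t',0).
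\]

Let $\rho_0$ be the representation of $G$ attached to $\ell_0$. Let $\chi_s$ be the character $\exp Y\mapsto e^{2\pi isX^*(Y)}$ of $G$. The polarization does not depend on $s$. So multiplication by $\chi_s$ identifies $\rho_{\ell(t',s)}$ with $\rho_{\ell_0(t')}\otimes\chi_s$. On $\HH(T')\otimes L^2(I)$ we get
\begin{equation}\label{tensor}
\rho\big(\exp(yX_n)g'\big)=\rho_0\big(\exp(yX_n)g'\big)\otimes e^{2\pi isy}\qquad(y\in\R,\ g'\in G').
\end{equation}

The family $\ell_0'$ is transversal for $G'$, because the kernel of (\ref{ker}) is $\R\partial_s$. Let $U',F',\Gamma'$ be given by the induction hypothesis. Choose an open interval $I_0$ with compact closure in $I$, and put $c_n=1/|I_0|$. Choose $\varphi\in C_c^\infty(I)$ equal to $c_n^{1/2}$ on $I_0$. Set
\[
U=U'\times I_0,\qquad F=F'\otimes\varphi,\qquad \Gamma=\exp(c_n\Z X_n)\,\Gamma' .
\]
The functions $e_k(s)=c_n^{1/2}e^{2\pi ikc_ns}$, $k\in\Z$, form an orthonormal basis of $L^2(I_0)$. The operators $R_k=\rho_0(\exp kc_nX_n)$ are unitary on $\HH(U')$. By (\ref{tensor}), our system consists of the vectors
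\[
R_k\,\rho_0(\gamma')(1_{U'}F')\otimes e_k\qquad(k\in\Z,\ \gamma'\in\Gamma').
\]
For fixed $k$ they form a Parseval frame for $\HH(U')\otimes e_k$. This proves (1).

For (2), let $v\in\mathcal D(U)$ and $v_k=\int_{I_0}v\,\overline{e_k}\,ds$. The coefficients of $v$ are $\ip{R_k^{-1}v_k}{\rho_0(\gamma')F'}$. Integration by parts shows that $v_k$ decreases rapidly in $\mathcal D(U')$. By (\ref{poly}), the operators $R_k^{-1}$ grow at most polynomially on this space. So (2) follows from the induction hypothesis.

\smallskip
\emph{Case 3: $n\in J$.} Define a family for $G'$ on $T\times\R$ by
\[
\tilde\ell(t,x)=\big(\Ad^*(\exp xX_n)\ell(t)\big)\big|_{\g'} .
\]
Conjugation by $\exp xX_n$ preserves the flag. So (i) holds, and it suffices to check (ii) at $x=0$. Suppose that $\partial_\xi\ell+b\ad^*(X_n)\ell$ vanishes on $\g_{n-1}(\ell)$. The second term vanishes on the subspace $\g(\ell)$, so $\xi=0$. Since $\g_{n-1}(\ell)\ne\g(\ell)$, the functional $\ad^*(X_n)\ell$ is nonzero on $\g_{n-1}(\ell)$. Hence $b=0$, and $\tilde\ell$ is transversal.

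For $v=(v_t)\in\HH(T)$ put $\tilde v_{t,x}(g')=v_t(g'\exp xX_n)$. By (B) and (C), after multiplication by a smooth positive function of $(t,x)$, this is a unitary equivalence between $\rho|_{G'}$ and the representation attached to $\tilde\ell$. The new parameter $x$ corresponds to the coordinate $x_d$.

The induction hypothesis now gives an open set $U\times I\subset T\times\R$, a function $F'\in C_c^\infty(T\times\R^d)$ and a set $\Gamma'$. The system $\rho(\Gamma')(1_{U\times I}F')$ is a Parseval frame for the functions supported in $\{(t,x_d)\in U\times I\}$. Take $\beta\in C_c^\infty(I)$ and $\Delta=c_n\Z$ from Lemma \ref{pu}, and set
\[
F=\beta(x_d)F',\qquad\Gamma=\exp(c_n\Z X_n)\,\Gamma' .
\]
Multiplication by $\beta(x_d)$ commutes with $\rho(G')$. So the frame operator of $\rho(\Gamma')(1_UF)$ on $\HH(U)$ is $\beta(x_d)^2$. By (B), that of $\rho(\Gamma)(1_UF)$ is $\sum_k\beta(x_d-kc_n)^2=1$. This proves (1).

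For (2), apply the induction hypothesis to the functions $\beta(x_d)\rho(\exp(-kc_nX_n))v$, which decrease rapidly in $\mathcal D(U\times I)$.

Finally, the number $2d+a$ is unchanged on passing to $G'$ in Case 1, and it drops by one in Cases 2 and 3. This gives the number of nonzero $c_j$.
\end{proof}

\subsection{Proof of Theorem \ref{compact}}

A single functional is a transversal family with $a=0$, so Proposition \ref{key} gives $f$ and $\Gamma$.

Let $G$ be nilpotent. By Proposition \ref{key}(2), the coefficients of a Schwartz function decrease rapidly. By (\ref{poly}), each Schwartz seminorm of $\rho_\ell(\gamma)f$ grows at most polynomially in the index of $\gamma$. So every series $\sum_\gamma a_\gamma\rho_\ell(\gamma)f$ with rapidly decreasing coefficients converges in $\Sc(\R^d)$. Together with the Parseval expansion, this proves the assertions about $\Sc(\R^d)$. The assertion about $\Sc'(\R^d)$ follows by duality. \qed

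\subsection{Proof of Theorem \ref{main}}

We first state the published results that we need.

\smallskip
\emph{Howe's theorem} \cite{Howe}. Let $\rho$ be an irreducible representation of a simply connected nilpotent Lie group $N$, realized on $L^2(\R^d)$ as in Section \ref{assump}. The map which sends $\varphi$ to the integral kernel of $\rho(\varphi)$ is a continuous surjection from $\Sc(N)$ onto $\Sc(\R^d\times\R^d)$.

\smallskip
\emph{Mackey's theorem} \cite{Mac}. Let $N$ be a closed normal subgroup of type I in a Lie group $G$. Let $\rho$ be an irreducible representation of $N$, and let $G_\rho$ be the stabilizer of its class. The pairs $(h,W)$, with $h\in G_\rho$ and $W$ a unitary such that $W\rho(n)W^{-1}=\rho(hnh^{-1})$ for all $n\in N$, form a Lie group $\widetilde G_\rho$. It contains $N$ as the set of pairs $(n,\rho(n))$. The quotient $E=\widetilde G_\rho/N$ is a central extension of $G_\rho/N$ by $\T$. The irreducible representations of $G_\rho$ which restrict to a multiple of $\rho$ are
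\[
\sigma_\tau(h)=W\otimes\tau\big((h,W)N\big),
\]
where $\tau$ is an irreducible representation of $E$ with $\tau(z)=\bar z$ for $z\in\T$. Each $\ind_{G_\rho}^G\sigma_\tau$ is irreducible.

Tensor products and induction preserve weak equivalence \cite[Appendix F]{BHV}. So the weak equivalence class of $\ind_{G_\rho}^G\sigma_\tau$ depends only on that of $\tau$.

\smallskip
\emph{The Gootman--Rosenberg theorem} \cite{GoR}, in its form for group extensions (see also \cite{Green}). Let $G$ be amenable and let $N$ be a closed normal subgroup. Every irreducible representation of $G$ is weakly equivalent to some $\ind_{G_P}^G\sigma$. Here $P$ is a primitive ideal of $C^*(N)$, $G_P$ is its stabilizer, and $\sigma$ is irreducible with $\ker(\sigma|_N)=P$.

If $N$ is connected and nilpotent, then $C^*(N)/P$ is the algebra of compact operators on a Hilbert space. In that case $G_P=G_\rho$ and $\sigma=\sigma_\tau$ for some $\rho$ and $\tau$.

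\smallskip
The group $G$ need not preserve any flag in $\n$. The next lemma frees Proposition \ref{key} from the choice of flag.

\begin{lemma}\label{local}
Let $N$ be a closed, normal, simply connected nilpotent subgroup of a Lie group $G$, and let $\rho=\rho_\lambda$ with $\lambda\in\n^*$.
\begin{enumerate}
\item Let $s:T\to G$ be smooth, with $T\subset\R^a$ open and nonempty, and suppose that $t\mapsto s(t)G_\rho$ is an immersion. There are a nonempty open set $U\subset T$, a smooth map $U\ni t\mapsto f_t\in\Sc(\R^d)$ and a countable set $\Gamma_N\subset N$ such that the functions
\[
t\longmapsto\rho\big(s(t)^{-1}\gamma s(t)\big)f_t\qquad(\gamma\in\Gamma_N)
\]
form a Parseval frame for $L^2(U;L^2(\R^d))$.
\item The space of smooth vectors of the representation $(h,W)\mapsto W$ of $\widetilde G_\rho$ is $\Sc(\R^d)$, with its usual topology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\ell(t)=\Ad^*(s(t))\lambda\in\n^*$. By Kirillov's theorem $G_\rho=G_\lambda N$, where $G_\lambda$ is the stabilizer of $\lambda$. So the immersion hypothesis says that $\partial_\xi\ell\in\ad^*(\n)\ell$ only for $\xi=0$. This is condition (ii). Condition (i) holds after shrinking $T$, by semicontinuity of the rank. Let $U$, $F=(F_t)$ and $\Gamma_N$ be given by Proposition \ref{key}.

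Again by Kirillov's theorem, there are unitaries $W_t$, unique up to a phase, with
\[
W_t\,\rho_{\ell(t)}(n)=\rho\big(s(t)^{-1}ns(t)\big)W_t\qquad(n\in N).
\]
Put $f_t=W_tF_t$. We must choose the phases so that $f_t$ is smooth in $t$.

Fix a closed ball $B\subset U$ centered at a point $t_0$ with $F_{t_0}\ne0$. For $D$ in the enveloping algebra of $\n$,
\[
\|d\rho(D)f_t\|=\|d\rho_{\ell(t)}(\Ad(s(t))D)F_t\| .
\]
Hence $\{f_t:t\in B\}$ is bounded in $\Sc(\R^d)$. Next, consider
\[
c(t,n)=\ip{\rho(n)f_t}{f_t}=\ip{\rho_{\ell(t)}(s(t)ns(t)^{-1})F_t}{F_t}.
\]
By (\ref{poly}) and the compactness of the support of $F$, this function is smooth. Each of its $t$-derivatives is bounded on $B$ by a polynomial in $n$.

Let $u=f_{t_0}$ and $g_t=\ip{u}{f_t}f_t$. The vector $g_t$ does not depend on the phase of $f_t$. Let $h_\mu$ be the Hermite functions, and put $a_\mu(t)=\ip{g_t}{h_\mu}$. Since $g_t$ is bounded in $\Sc(\R^d)$, the norms $\|a_\mu\|_{C^0(B)}$ decrease rapidly in $\mu$.

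By Howe's theorem there is $\varphi_\mu\in\Sc(N)$ with $\rho(\varphi_\mu)=\ip{\cdot}{h_\mu}u$. For any such function,
\[
a_\mu(t)=\int_N\varphi_\mu(n)\,c(t,n)\,dn .
\]
By the open mapping theorem, we can choose $\varphi_\mu$ so that a prescribed Schwartz seminorm of it grows polynomially in $\mu$. So $a_\mu$ is smooth, and for each $k$ the norms $\|a_\mu\|_{C^k(B)}$ grow at most polynomially. The interpolation inequality
\[
\|a_\mu\|_{C^k(B)}\le C_k\|a_\mu\|_{C^0(B)}^{1/2}\|a_\mu\|_{C^{2k}(B)}^{1/2}
\]
shows that they decrease rapidly. Therefore $t\mapsto g_t$ is smooth with values in $\Sc(\R^d)$.

Shrink $U$ to a neighborhood of $t_0$ in $B$ on which $\ip{g_t}{u}=|\ip{u}{f_t}|^2>0$. Choose the phases so that $\ip{u}{f_t}>0$. Then $f_t=\ip{g_t}{u}^{-1/2}g_t$ is smooth. The field $(W_t)$ is measurable, because it maps the continuous sections $\rho_{\ell(t)}(n)F_t$, which are total in each fiber, to continuous sections. It carries the frame of Proposition \ref{key} to the required one.

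(2) A smooth vector for $\widetilde G_\rho$ is smooth for $N$, so it lies in $\Sc(\R^d)$. Fix a nonzero such vector $u$. By Howe's theorem, every $v\in\Sc(\R^d)$ equals $\rho(\varphi)u$ for some $\varphi\in\Sc(N)$. Then $Wv=\rho(\varphi^h)Wu$, where
\[
\varphi^h(n)=|\det\Ad_\n(h)|^{-1}\varphi(h^{-1}nh).
\]
The map $h\mapsto\varphi^h$ is smooth into $L^1(N)$, so $v$ is smooth for $\widetilde G_\rho$. The two Fr\'echet topologies agree by the open mapping theorem.
\end{proof}

Next we treat Mackey's little group. The description of weak equivalence in the following proof is classical; compare \cite{Green}.

\begin{lemma}\label{little}
Let $E$ be a Lie group with a compact normal subgroup $C$ such that $E/C$ is abelian. Every irreducible representation of $E$ is weakly equivalent to an irreducible representation $\tau$ with the following property. There are a smooth vector $w$ and a countable set $\Gamma_E\subset E$ such that $\tau(C)w$ spans a finite-dimensional space and
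\begin{equation}\label{Q}
\sum_{\gamma\in\Gamma_E}\tau(\gamma)Q\tau(\gamma)^{-1}=1,\qquad\text{where }Q=\int_C\tau(c)ww^*\tau(c)^{-1}\,dc .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_0$ be the given representation.

\emph{Step 1.} Suppose that $C=\T$ is central and that $\tau_0(z)=\bar z$ on $\T$. Let $Z$ be the center of $E$ and $\zeta$ the central character of $\tau_0$. All commutators lie in $\T$. So $\kappa(x,y)=\zeta(y^{-1}xyx^{-1})$ is a bicharacter of $E$, and $\kappa(x,y)=1$ exactly when $x$ and $y$ commute.

The characters $\kappa(\cdot,y)$ separate the points of $E/Z$, so they form a dense subgroup of its dual. Conjugation by $\tau_0(y)$ shows that $\tau_0\otimes\kappa(\cdot,y)\cong\tau_0$. Hence $\tau_0$ is weakly equivalent to $\tau_0\otimes L^2(E/Z)$, which is a multiple of $\ind_Z^E\zeta$. Thus all irreducible representations with central character $\zeta$ are weakly equivalent.

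Let $M$ be a maximal abelian subgroup of $E$. It is closed and normal. Extend $\zeta$ to a character $\chi$ of $M$. The stabilizer of $\chi$ is the centralizer of $M$, which is $M$. So $\tau=\ind_M^E\chi$ is irreducible, and it is weakly equivalent to $\tau_0$.

We now use the construction of \cite{O2}. The representation $\tau$ acts on sections of a line bundle over the abelian Lie group $D=E/M$. An element $m\in M$ acts as multiplication by $\chi(m)\kappa(m,\cdot)$. The characters $\kappa(m,\cdot)$ separate the points of $D$, so their differentials span the dual of its Lie algebra. Choose $m_1,\dots,m_r$ for which these differentials form a basis. Then $(\kappa(m_i,\cdot))_{i\le r}$ is a homomorphism $D\to\T^r$. It maps some neighborhood $O$ of the identity diffeomorphically onto an open set.

Take $\beta\in C_c^\infty(O)$ and $\Delta$ from Lemma \ref{pu}. Let $w$ be $\beta$ times a smooth local section of constant norm. For a suitable value of this norm, Parseval's identity on $\T^r$ shows that the vectors $\tau(m_1^{k_1}\cdots m_r^{k_r})w$, $k\in\Z^r$, have frame operator $\beta^2$. Their translates by lifts of the elements of $\Delta$ form a Parseval frame. Since $Q=ww^*$, this is (\ref{Q}).

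\emph{Step 2.} In general, let $\eta$ be an irreducible constituent of $\tau_0|_C$. Its stabilizer $E_\eta$ is open, and $\tau_0$ is induced from the irreducible action of $E_\eta$ on the $\eta$-isotypic subspace. By Mackey's theorem, $\tau_0=\ind_{E_\eta}^E\sigma_{\tau_1}$, where $\tau_1$ is a representation of a central extension of the abelian group $E_\eta/C$ by $\T$. Step 1 replaces $\tau_1$ by a weakly equivalent $\tau_2$ with a smooth Parseval frame $\tau_2(\Gamma_2)w_2$.

Put $\tau=\ind_{E_\eta}^E\sigma_{\tau_2}$. Let $w$ be the vector $u\otimes w_2$ placed over the identity coset, where $u$ lies in the space of $\eta$ and $\|u\|^2=\dim\eta$. It is smooth, since $\eta$ is finite-dimensional and $E_\eta$ is open. On this fiber $C$ acts by $\eta\otimes1$, so Schur's relations give $Q=1\otimes w_2w_2^*$. Summing the conjugates of $Q$ by elements of $E_\eta$ which represent $\Gamma_2$ gives the projection onto the fiber. Summing further over representatives of $E/E_\eta$ gives the identity.
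\end{proof}

We can now prove Theorem \ref{main}. It suffices to prove its last assertion. For this we may assume that $G$ is simply connected. Indeed, a representation of the universal cover that is weakly equivalent to the lift of $\pi$ is trivial on the kernel of the covering.

\smallskip
\emph{Step 1: the representation.} Let $N$ be the nilradical of $G$ and $K$ a Levi subgroup. The group $K$ is compact, and it is trivial if $G$ is solvable. We have
\[
L:=G/N=V\times K
\]
with $V$ a vector group. By the Gootman--Rosenberg theorem we may assume that $\pi=\ind_{G_\rho}^G\sigma_\tau$ with $\rho=\rho_\lambda$.

Put $\Lambda=G_\rho/N$ and $\Lambda_K=\Lambda\cap K$. The projection $V_1$ of $\Lambda$ to $V$ is closed, because $K$ is compact. The preimage $C$ of $\Lambda_K$ in $E=\widetilde G_\rho/N$ is compact and normal, and $E/C\cong V_1$. So we may also assume that $\tau$, $w$, $\Gamma_E$ and $Q$ are as in Lemma \ref{little}.

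Both $L$ and $\Lambda$ are unimodular, so $G/G_\rho=L/\Lambda$ has an invariant measure. The representation $\pi$ acts by left translations on functions $v:G\to L^2(\R^d)\otimes\HH_\tau$ with $v(gh)=\sigma_\tau(h)^{-1}v(g)$ for $h\in G_\rho$.

Conjugation by $\tau(y)$ is well defined for $y\in\Lambda$. By a \emph{field} we mean a bounded measurable function $\Phi$ from $L$ to the operators on $\HH_\tau$ such that
\begin{equation}\label{field}
\Phi(ly)=\tau(y)^{-1}\Phi(l)\tau(y)\qquad(l\in L,\ y\in\Lambda).
\end{equation}
We identify $\Phi$ with the operator $v(g)\mapsto(1\otimes\Phi(gN))v(g)$. Its conjugate by $\pi(g)$ is the field $(g\cdot\Phi)(l)=\Phi(g^{-1}l)$, which depends only on $gN$.

\smallskip
\emph{Step 2: the window.} Let $V_2$ be a linear complement in $V$ of the identity component of $V_1$. Then $V_2\to V/V_1$ is a covering. Let $t'\mapsto k(t')$ be a local section of $K\to K/\Lambda_K$, written in coordinates. For $t\in V_2$, let $s(t,t')\in G$ be a smooth lift of $t\,k(t')\in L$. The map $(t,t')\mapsto s(t,t')G_\rho$ is a local diffeomorphism.

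Apply Lemma \ref{local}(1) to $s$. Shrink $U$ to a product $U_1\times U_2$ such that $U_1$ embeds in $V/V_1$. Then $U$ embeds in $G/G_\rho$. Let $j(t,t')$ be the smooth positive density of the invariant measure in these coordinates.

Take $\beta\in C_c^\infty(U_1)$ and $\Delta\subset V/V_1$ from Lemma \ref{pu}. Take a real $b\in C_c^\infty(U_2)$ with $\int_{K/\Lambda_K}b^2=1$. Define
\[
f\big(s(t,t')h\big)=j(t,t')^{-1/2}\beta(t)b(t')\,\sigma_\tau(h)^{-1}(f_{t,t'}\otimes w)\qquad(h\in G_\rho),
\]
and $f=0$ elsewhere. By Lemma \ref{local} and the smoothness of $w$, the function $f$ is smooth on $G$. Its support is compact modulo $G_\rho$. Hence $f$ is a smooth vector for $\pi$.

An element $\gamma\in N$ acts on the value at $s=s(t,t')$ by $\rho(s^{-1}\gamma s)\otimes1$. So by Lemma \ref{local}(1), the frame operator of $\pi(\Gamma_N)f$ is the field $\Phi_0$, supported over $U$, with
\[
\Phi_0\big(t\,k(t')\big)=\beta(t)^2\,b(t')^2\,ww^* .
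\]

\smallskip
\emph{Step 3: summation.} Since $U_1$ embeds in $V/V_1$, we have
\[
\Phi_0(tk)=\beta(t)^2\,\Psi(k)\qquad(t\in U_1,\ k\in K).
\]
Here $\Psi(k(t')c)=b(t')^2\tau(c)^{-1}ww^*\tau(c)$ for $t'\in U_2$ and $c\in\Lambda_K$, and $\Psi=0$ elsewhere. The function $\Psi$ is continuous, and $\int_K\Psi=Q$.

Let $\Phi=\int_Kk\cdot\Phi_0\,dk$. This field is $K$-invariant. It is supported over the subset $U_1$ of $L/K\Lambda=V/V_1$, and $\Phi(t)=\beta(t)^2Q$ for $t\in U_1$. For $y\in\Lambda$, the field $y\cdot\Phi$ is again $K$-invariant and supported over $U_1$. Since $t$ is central in $L$, (\ref{field}) gives
\[
(y\cdot\Phi)(t)=\Phi(ty^{-1})=\beta(t)^2\,\tau(y)Q\tau(y)^{-1}.
\]
By (\ref{Q}), the sum $\sum_{y\in\Gamma_E}y\cdot\Phi$ is multiplication by the scalar function $\beta^2$ on $V/V_1$. Represent the elements of $\Gamma_E$ and $\Delta$ by elements of $G$. We obtain
\begin{equation}\label{one}
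\sum_{\delta\in\Delta}\sum_{y\in\Gamma_E}(\delta y)\cdot\Phi=1 .
\end{equation}
If $G$ is solvable, then $\Phi=\Phi_0$. So (\ref{one}) says that $\pi(\Delta\Gamma_E\Gamma_N)f$ is a Parseval frame. This proves (1).

For (2), note that all $\Psi(k)$ are positive operators supported on the finite-dimensional span of $\tau(C)w$, and that $Q$ is invertible on this span. Let $\Gamma_K$ be a long initial segment of an equidistributed sequence in $K$. By the uniform continuity of $\Psi$,
\[
(1-\varepsilon)Q\le\frac1{|\Gamma_K|}\sum_{k\in\Gamma_K}\Psi(k^{-1}k_0)\le(1+\varepsilon)Q\qquad\text{for all }k_0\in K .
\]
Thus $|\Gamma_K|^{-1}\sum_{k\in\Gamma_K}k\cdot\Phi_0$ lies between $(1-\varepsilon)\Phi$ and $(1+\varepsilon)\Phi$. By (\ref{one}), the system $\pi(\Delta\Gamma_E\Gamma_K\Gamma_N)(|\Gamma_K|^{-1/2}f)$ is a frame with bounds $1\pm\varepsilon$. \qed

\subsection{Proof of Theorem \ref{red}}

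Say that a representation $\pi$ has a \emph{smooth resolution} if there are a smooth vector $f$, a $\sigma$-finite measure space $(X,\mu)$ and a measurable map $x\mapsto g_x\in G$ with
\[
\int_X|\ip{v}{\pi(g_x)f}|^2\,d\mu(x)=\|v\|^2\qquad\text{for all }v .
\]
Freeman and Speegle \cite{FS} proved that every norm-bounded continuous frame can be sampled to give a frame. So a smooth resolution yields a smooth frame. Smooth resolutions pass to outer tensor products. By projection, they also pass to subrepresentations.

\begin{lemma}\label{parabolic}
Let $G$ be as in Theorem \ref{red}, and let $P=LN$ be a parabolic subgroup with Levi factor $L$. If an irreducible representation $\sigma$ of $L$ has a smooth resolution, then so does $\pi=\ind_P^G\sigma$.
\end{lemma}

\begin{proof}
We may assume that $P\ne G$. Realize $\pi$ on $L^2(\bar N)\otimes\HH_\sigma$, where $\bar N$ is the opposite unipotent radical. Then $\bar n\in\bar N$ acts by the left translation $T_{\bar n}\otimes1$. An element $l\in L$ acts by $D_l\otimes\sigma(l)$, where $D_l$ is the unitary operator given by conjugation on $\bar N$.

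The group $\bar N$ is stratified, and its dilations are given by a one-parameter subgroup $(a_t)$ of the center of $L$. Geller and Mayeli \cite{GM} proved that every stratified group has a continuous wavelet in $C_c^\infty$. That is, there is $\varphi\in C_c^\infty(\bar N)$ with
\[
\int_\R\int_{\bar N}|\ip{u}{D_{a_t}T_{\bar n}\varphi}|^2\,d\bar n\,dt=\|u\|^2\qquad(u\in L^2(\bar N)).
\]
Let $w$ and $(l_x)$ give a smooth resolution of $\sigma$. The vector $\varphi\otimes w$ is smooth for $\pi$, since it is a smooth section with compact support in the open Bruhat cell. The operators $\sigma(a_t)$ are scalars, and $D_{l_x}$ is unitary. Hence
\[
\int_\R\int_{\bar N}|\ip{v}{\pi(l_xa_t\bar n)(\varphi\otimes w)}|^2\,d\bar n\,dt=\int_{\bar N}|\ip{v(\bar n)}{\sigma(l_x)w}|^2\,d\bar n .
\]
Integration in $x$ gives $\|v\|^2$.
\end{proof}

An irreducible tempered representation is a subrepresentation of some $\ind_{MAN}^G(\sigma\otimes\chi)$, with $\sigma$ in the discrete series of $M$ and $\chi$ a unitary character of $A$ \cite[Chapter 5]{Wal}. By Schur's relations, any suitably normalized smooth vector gives a smooth resolution of $\sigma$. So Lemma \ref{parabolic} applies.

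By Vogan's classification \cite{Vog}, every irreducible representation of $GL(n,\C)$ is induced from a tensor product of unitary characters and unitary twists of Stein's complementary series. Characters trivially have smooth resolutions. It remains to treat a Stein representation of $GL(2m,\C)$.

Such a representation is realized on functions on the space $M_m(\C)$ of matrices. Its squared norm is $\int|\hat v(\xi)|^2|\det\xi|^r\,d\xi$ for some real $r$ \cite{Stein}. The Siegel parabolic subgroup acts by translations and by normalized linear substitutions. Choose $f\ne0$ with $\hat f\in C_c^\infty(GL(m,\C))$. Then $f$ is a Schwartz function on the open cell, so it is a smooth vector. By Plancherel's theorem, the continuous frame operator of all its translates is the Fourier multiplier $\omega(\xi)=|\hat f(\xi)|^2|\det\xi|^r$. Conjugation by one factor $GL(m,\C)$ of the Levi subgroup gives the multipliers $\omega(a\xi)$. Their integral over $a$ against Haar measure is a positive constant for invertible $\xi$. After normalizing $f$, this is a smooth resolution. \qed

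\section{Examples and applications}\label{ex}

\begin{example}
Let $G$ be abelian in Proposition \ref{key}. A transversal family is then an immersion $\ell:T\to\g^*$, and only Cases 1 and 2 occur. The proof selects $a$ coordinates of $\ell$ which form a chart, and it expands in Fourier series in these coordinates. This is the local frame of \cite{O2}. So transversality is the extension of the immersion hypothesis of \cite{O2} to families of arbitrary irreducible representations.
\end{example}

\begin{example}[No normal polarization]
Let $\g$ be spanned by the following operators on $\R^3$:
\[
i,\quad\partial_1,\quad ix_1,\quad\partial_2,\quad ix_2,\quad A=x_1\partial_1+\tfrac12+2\pi ix_3,\quad B=x_2\partial_2+\tfrac12+\partial_3 .
\]
This is a completely solvable Lie algebra, and it integrates to an irreducible representation $\pi$ on $L^2(\R^3)$. The first five operators span a Heisenberg algebra. An ideal which is not contained in this algebra is not abelian. So abelian ideals have dimension at most three. A polarization for $\pi$ has dimension four. If it were an ideal, it would be abelian, since $d\pi$ is injective. Hence $\pi$ has no normal polarization, and \cite{O2} does not apply to it.

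Let $g\in C_c^\infty((-1,1))$ be real with $\sum_kg(x+k)^2=\frac12$. The functions
\[
g_{a,b}(x)=e^{2\pi ia(x+b)}g(x+b),\qquad(a,b)\in\tfrac12\Z\times\Z,
\]
form a Parseval frame for $L^2(\R)$. Apply first the corresponding elements of the Heisenberg group, and then $\exp(bB)\exp(aA)$, to $g\otimes g\otimes g$. We obtain the functions
\[
e^{(a+b)/2}\,g_{a_1,b_1}(e^ax_1)\,g_{a_2,b_2}(e^bx_2)\,g_{a,b}(x_3).
\]
For each fixed $(a,b)$, the factors in $(x_1,x_2)$ form a Parseval frame for $L^2(\R^2)$. So the whole system is a Parseval frame for $L^2(\R^3)$. The dilations play the role of the unitary operators $R_k$ in Case 2.
\end{example}

\section{Concluding remarks}

Theorem \ref{main} settles the existence of smooth Parseval frames for the irreducible representations of connected solvable Lie groups of type I. Three questions are not answered here.

First, when $K\ne\{e\}$, the exact identity (\ref{one}) contains an integral over $K$. We can replace this integral by a finite sum only with a small error. Second, for groups which are not of type I we treat one irreducible representation in each weak equivalence class, and not every irreducible representation. Third, we do not know whether every non-tempered irreducible representation of a semisimple group has a smooth frame.

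\end{document}
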